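\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]

\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\bfeta}{\boldsymbol{\eta}}
\newcommand{\bfpi}{\boldsymbol{\pi}}
\newcommand{\bfp}{\boldsymbol{p}}
\newcommand{\bfF}{\boldsymbol{F}}
\newcommand{\bfJ}{\boldsymbol{J}}
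\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Multisymplectic Yang--Mills equations\\ for an arbitrary connected structure group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract} --- \emph{H\'elein proved that the solutions of his multisymplectic system for Ehresmann connections are Yang--Mills connections if the structure group is compact. We treat every connected Lie group with an invariant metric and every coarse growth condition on the Lagrange multiplier along the fibers. The connections which come from a solution are exactly those whose Yang--Mills current takes its values in a certain ideal of the Lie algebra, which we compute. This gives a necessary and sufficient condition for the conclusion of H\'elein's theorem to hold.}\\

The purpose of this work is to find the exact range of validity of a theorem of F.~H\'elein \cite[Theorem 4.1]{helein15}. In his formulation of gauge theory the unknown is a $\g$-valued 1-form $\bfeta$ on a principal $\G$-bundle, which is not required to be equivariant. Equivariance is imposed by a Lagrange multiplier $\bfpi$, and the divergence of $\bfpi$ along the fibers then appears as a source in the Yang--Mills equation. If $\G$ is compact, an integration over the fibers shows that this source is zero. The model however makes sense as soon as $\g$ carries an invariant metric, of any signature.

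The same mechanism was later used for gravity \cite{heleinvey,pierard}, and for gauge fields on a manifold which is only assumed to submerge onto space-time \cite{helein22,helein25}. In the last two papers the Yang--Mills equations are obtained for compact simply connected groups and for $U(1)$, again by integrating over compact fibers. For non-compact groups the remedy proposed in \cite[\S 1.4]{helein25} is to let the multiplier and its first derivatives decay at infinity. To our knowledge it has not been determined which condition is really needed for a given group, nor which sources occur when it fails.

We answer both questions. Let $\cB$ be a class of functions on $\G$ defined by a growth condition (bounded, in $L^s$, of polynomial growth, arbitrary, etc.; see \S\ref{classes}). Let $\fv_\cB$ be the ideal of all $\xi\in\g$ such that $g\mapsto|\Ad_{g^{-1}}\xi|$ belongs to $\cB$, and $\fb$ the ideal of vectors with a bounded adjoint orbit. We set
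\begin{equation}\label{ideal}
\fs_\cB:=\left\{\begin{array}{ll}
\fv_\cB & \hbox{if the Haar volume form has a primitive of class }\cB,\\
\fv_\cB\cap\fb^\perp & \hbox{otherwise.}
\end{array}\right.
\end{equation}
Our main result (Theorem \ref{main}) is that \emph{a connection comes from a solution with a multiplier of class $\cB$ if and only if its Yang--Mills current takes its values in $\fs_\cB$}. For a compact group $\fb=\g$ and the volume form is not exact, so that $\fs_\cB=0$: this is H\'elein's theorem.

Several consequences are drawn in \S\ref{consequences}. Compactness cannot simply be dropped: if $\G$ is not compact, \emph{every} connection comes from a solution. On the other hand, for every $\G$, the Yang--Mills equations hold if the multiplier tends to zero along the fibers, however slowly and with no condition on its derivatives. This is optimal exactly when $0\neq\fb\neq\g$. If $\fb=\g$ any sublinear growth is allowed, and if $\fb=0$ the threshold is exponential. In Section \ref{dynamical} we apply the same method to the model of \cite{helein22,helein25}. There compact fibers imply the Yang--Mills equations for all reductive Lie algebras, but not in general.

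The scalar problem which appears in (\ref{ideal}) is classical. The growth of primitives of a volume form is governed by weighted isoperimetric inequalities \cite{sullivan,sikorav,zuk,nowak}, and the facts collected in \S\ref{scalar} are adaptations of known arguments. The new point is Proposition \ref{minimal}. It says that, outside of the direct factors of $\g$ which are one-dimensional or compact simple, the multiplier need not grow faster than the current and its translates. For amenable groups this is false for the scalar equation, and the proof has to use the adjoint representation.

\section{Geometric and algebraic preliminaries}

\subsection{The HVDW equations and their multiplier}
Let $\cM$ be an oriented pseudo-Riemannian manifold of dimension $n\geq2$, with a local oriented orthonormal coframe $(\beta^a)$ and volume form $\beta$. Let $\G$ be a connected Lie group of dimension $r\geq1$. We assume that its Lie algebra $\g$ carries a non-degenerate $\Ad$-invariant symmetric bilinear form $\h$, which we use to identify $\g^*$ with $\g$ and to which the symbol $\perp$ refers. Each $\ad_\xi$ is skew for $\h$, hence traceless, so $\G$ is unimodular. Integrals over $\G$ are taken for a Haar measure. We fix a basis $(t_j)$ of $\g$ and sum over repeated indices. All fields are smooth.

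Let $\cP$ be a principal $\G$-bundle over $\cM$. We denote by $\rho_\xi$ the generator of the right action of $\exp t\xi$, on $\cP$ as well as on $\G$, and we write $\rho_j:=\rho_{t_j}$. For a $\g$-valued function $u$ and a $\g\otimes\g$-valued function $\pi=t_j\otimes\pi^j$ we set
\[
\nabla_\xi u:=\rho_\xi u+[\xi,u],\qquad D\pi:=\nabla_{t_j}\pi^j .
\]
Thus $D(\xi\otimes u)=\nabla_\xi u$ and $\rho_\xi\,\h(u,v)=\h(\nabla_\xi u,v)+\h(u,\nabla_\xi v)$.

The fields of \cite{helein15} are a $\g$-valued 1-form $\bfeta=t_j\bfeta^j$ on $\cP$, normalized by $\bfeta(\rho_\xi)=\xi$, and a $\g$-valued $(n+r-2)$-form $\bfp$. With $\Omega:=\beta\wedge\bfeta^1\wedge\cdots\wedge\bfeta^r$ we define $\g$-valued functions $\bfp^{ab}$ and $\bfpi^{aj}$ by
\begin{equation}\label{components}
\beta^a\wedge\beta^b\wedge\bfp=-\bfp^{ab}\,\Omega,\qquad
\beta^a\wedge\bfeta^j\wedge\bfp=-\bfpi^{aj}\,\Omega .
\end{equation}
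We call $\bfpi^a:=t_j\otimes\bfpi^{aj}$ the \emph{multiplier}. The action is
\begin{equation}\label{action}
\int\tfrac14\h(\bfp^{ab},\bfp_{ab})\,\Omega+\h\left(\bfp\wedge(d\bfeta+\tfrac12[\bfeta\wedge\bfeta])\right).
\end{equation}
In a local trivialization $\bfeta=\bfeta_a\beta^a+t_j\gamma^j$, where $t_j\gamma^j=g^{-1}dg$. Replacing $\bfeta^j$ by $\gamma^j$ in (\ref{components}) defines the components $\bfp^{aj}=\bfpi^{aj}-\bfeta^j_b\bfp^{ab}$ used in \cite{helein15}. By \cite[\S 4.2 and \S 5.1]{helein15} the critical points of (\ref{action}), for compactly supported variations, are the solutions of the Hamilton--Volterra--De Donder--Weyl (HVDW) equations
\begin{equation}\label{hvdw}
\left\{\begin{array}{rcl}
\bfF_{ab}:=\bfeta_{b;a}-\bfeta_{a;b}+[\bfeta_a,\bfeta_b]&=&\bfp_{ab}\\
\nabla_{t_j}\bfeta_a&=&0\\
\bfp^{ab}_{;b}+[\bfeta_b,\bfp^{ab}]+\nabla_{t_j}\bfp^{aj}&=&0,
\end{array}\right.
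\end{equation}
where a semicolon denotes the Levi-Civita derivative along $\cM$. The second equation says that $\bfeta$ is equivariant, i.e.\ is a \emph{connection} in the usual sense. Its curvature $\bfF$ and its \emph{current}
\[
\bfJ^a:=-\bfF^{ab}_{;b}-[\bfeta_b,\bfF^{ab}]
\]
are then equivariant as well, and the Yang--Mills equation is $\bfJ=0$. For a connection we have
$\nabla_{t_j}(\bfeta^j_b\bfF^{ab})=(\rho_j\bfeta^j_b)\bfF^{ab}=\tr(\ad_{\bfeta_b})\bfF^{ab}=0$. Hence (\ref{hvdw}) is equivalent to:
\begin{equation}\label{reduced}
\bfeta\hbox{ is a connection},\qquad\bfp^{ab}=\bfF^{ab},\qquad D\bfpi^a=\bfJ^a .
\end{equation}
We use $\bfpi^{aj}$ because it does not depend on a trivialization. Since $\bfp^{aj}$ satisfies the same equation, our results also apply to it in a fixed trivialization.

For $\xi\in\g$ let $\hat\xi(g):=\Ad_{g^{-1}}\xi$, so that $\nabla\hat\xi=0$. If the fiber through $z\in\cP$ is identified with $\G$ by $g\mapsto z\cdot g$, the last equation in (\ref{reduced}) becomes
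\begin{equation}\label{fiber}
D\pi=\hat\xi\quad\hbox{on }\G,\qquad\hbox{with }\xi=\bfJ^a(z).
\end{equation}

\subsection{Growth classes}\label{classes}
We measure sizes with the Euclidean norm $|\cdot|$ on $\g$ for which $(t_j)$ is orthonormal, and we write $|g|$ for the distance from $1$ to $g$ in the corresponding left-invariant metric. A \emph{growth class} is a vector space $\cB$ of continuous real functions on $\G$ such that, for any $f\in\cB$:
\begin{enumerate}
\item[(B1)] any continuous $f_1$ with $|f_1|\leq|f|$ belongs to $\cB$;
\item[(B2)] $g\mapsto f(kg)$ belongs to $\cB$, for any $k\in\G$;
\item[(B3)] $g\mapsto\int_{|k|\leq1}|f(gk)|\,dk$ belongs to $\cB$.
\end{enumerate}
A vector-valued function is \emph{of class $\cB$} if its norm belongs to $\cB$. A multiplier is of class $\cB$ if all the functions $g\mapsto\bfpi^a(z\cdot g)$ are. No uniformity with respect to the fiber is required, and (B2) just means that the choice of $z$ in a fiber is irrelevant.

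A \emph{weight} is a continuous function $w>0$ on $\G$ such that $w(kgk')/w(g)$ is bounded when $g\in\G$ and $k,k'$ stay in a compact set. Examples are $(1+|g|)^s$ and $e^{s|g|}$ for $s\in\R$ and, for any ideal $\fa\neq0$, the operator norm
\[
N_\fa(g):=\left\|\Ad_{g^{-1}}|_\fa\right\|.
\]
For any weight, each of the conditions $f=O(w)$, $f=o(w)$ at infinity, and $f/w\in L^s$ (with $1\leq s<\infty$) defines a growth class. So do polynomial growth, subexponential growth, and the absence of any condition.

We set $\fv_\cB:=\{\xi\in\g;\ |\hat\xi|\in\cB\}$ and $\fb:=\{\xi\in\g;\ \hat\xi\hbox{ is bounded}\}$. These are ideals, because
\begin{equation}\label{translate}
\hat\xi(kg)=\widehat{\Ad_{k^{-1}}\xi}\,(g).
\end{equation}
By (B1), a non-zero ideal $\fa$ is contained in $\fv_\cB$ if and only if $N_\fa\in\cB$.

We regard a function $X=X^jt_j:\G\to\g$ as the vector field $X^j\rho_j$, whose divergence for the Haar measure is $\dv X=\rho_jX^j$. We say that \emph{the Haar volume form has a primitive of class $\cB$} if there is a smooth $X$ of class $\cB$ with $\dv X=1$. This completes the definition (\ref{ideal}) of $\fs_\cB$. We note that
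\begin{equation}\label{product}
D(X\otimes\hat\xi)=(\dv X)\,\hat\xi .
\end{equation}

\subsection{Lie algebras with an invariant metric}
The following facts are standard (see \cite{medina} for the general theory). A non-zero Lie algebra $\fl$ is \emph{indecomposable} if it is not the direct sum of two non-zero ideals. If moreover $\dim\fl>1$, its center lies in $[\fl,\fl]$, for otherwise a central line would split off.

\begin{lemm}\label{algebra}
\begin{enumerate}
\item $\g$ is an orthogonal direct sum of indecomposable ideals.
\item If $\fm$ is a minimal ideal, then $\fq:=\g/\fm^\perp$ is simple or one-dimensional and $\fm\simeq\fq$ as a $\G$-module. In particular $\fm\subset\fb$ if and only if $\fq$ is one-dimensional or compact simple.
\item $N_\fa\geq1$ for any ideal $\fa\neq0$.
\end{enumerate}
\end{lemm}
\emph{Proof} --- 1. If $\g$ is Abelian, take an orthogonal basis. If not, write $\g=\fl\oplus\fl'$ as a sum of ideals with $\fl$ indecomposable and non-Abelian. If $\xi\in\fl\cap\fl^\perp$, then $\h([\xi,\fl],\g)=\h(\xi,[\fl,\g])=0$. So $\xi$ is central in $\fl$ and thus lies in $[\fl,\fl]$, which is orthogonal to $\fl'$. Hence $\xi=0$, so $\g=\fl\oplus\fl^\perp$ and we conclude by induction.

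2. The ideal $\fm^\perp$ is maximal and $\h$ identifies $\fm$ with $\fq^*$. Moreover $\fq^*\simeq\fq$, by the Killing form if $\fq$ is simple.

3. By 2, $\Ad_{g^{-1}}$ has determinant $1$ on any minimal ideal contained in $\fa$.\hfill$\square$

\section{The equation along a fiber}

\subsection{Two obstructions}
\begin{lemm}\label{necessary}
If $D\pi=\hat\xi$ and $\pi$ is of class $\cB$, then $\xi\in\fs_\cB$.
\end{lemm}
\emph{Proof} --- The equation reads $\rho_j(\Ad_g\pi^j)=\xi$. Let $\chi$ be a smooth function with integral $1$, supported in the unit ball. We translate the equation on the left by $g$, integrate it against $\chi$ and apply $\Ad_{g^{-1}}$. This gives
\[
\hat\xi(g)=-\int(\rho_j\chi)(k)\,\Ad_k\pi^j(gk)\,dk ,
\]
so $\xi\in\fv_\cB$ by (B3) and (B1). Next, for $b\in\fb$, the vector field with components $X^j:=\h(\pi^j,\hat b)$ is of class $\cB$ and
\begin{equation}\label{pairing}
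\dv X=\h(D\pi,\hat b)=\h(\xi,b).
\end{equation}
Hence, if $\xi\notin\fb^\perp$, the Haar volume form has a primitive of class $\cB$.\hfill$\square$

\subsection{Duality and primitives of the volume form}\label{scalar}
The use of the Hahn--Banach theorem to produce primitives goes back to Sullivan \cite{sullivan}; see \cite{sikorav} for weighted versions.

\begin{lemm}\label{duality}
Let $w$ be a weight and $\zeta\in\g$. Assume that
\[
\left|\int\h(\zeta,u)\right|\leq C\int w\,|\nabla u|,\qquad\forall u\in C^\infty_c(\G,\g).
\]
Then there is a smooth $\pi=O(w)$ such that $D\pi$ is the constant function $\zeta$. Similarly, if $|\int f|\leq C\int w|df|$ for all $f\in C^\infty_c(\G)$, there is a smooth $X=O(w)$ with $\dv X=1$.
\end{lemm}
\emph{Proof} --- The linear form $\nabla u\mapsto-\int\h(\zeta,u)$ is well defined and bounded on a subspace of $L^1(w\,dg;\g^r)$. Extending it, we get a measurable $\pi_0=O(w)$ such that $\int\h(\pi_0^j,\nabla_{t_j}u)=-\int\h(\zeta,u)$, i.e.\ $D\pi_0=\zeta$ in the sense of distributions. Since $D$ commutes with left translations, the smooth function $\pi(g):=\int\chi(k)\pi_0(kg)\,dk$, with $\chi$ as above, solves the same equation, and $\pi=O(w)$. The scalar case is identical.\hfill$\square$\\

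Recall that a connected Lie group is amenable if and only if its Lie algebra has no non-compact simple quotient. The first statement below is a known consequence of non-amenability (compare \cite{hoke}). The second one transposes to Lie groups an argument given for finitely generated groups by \.Zuk \cite{zuk} and Nowak--\v{S}pakula \cite{nowak}. The third one rests on a theorem of Tessera \cite{tessera} and is not used in the proof of Theorem \ref{main}.

\begin{lemm}\label{primitives}
\begin{enumerate}
\item If $\G$ is not amenable, there is a bounded smooth $X$ with $\dv X=1$.
\item If $\G$ is not compact, there is a smooth $X=O(1+|g|)$ with $\dv X=1$.
\item If $\G$ is amenable and $\dv X=1$, then $\sup_{|g|\leq R}|X|\geq cR$ for some $c>0$ and all large $R$.
\end{enumerate}
\end{lemm}
\emph{Proof} --- 1. Let $\fq$ be a non-compact simple quotient of $\g$ and $S$ the image of $\G$ in $\hbox{Aut}(\fq)$. The Iwasawa decomposition gives a compact subgroup $K$ and a non-unimodular solvable subgroup $B$ such that the product $B\times K\to S$ is a diffeomorphism, which carries the product of the left Haar measures to a Haar measure. For a suitable $Y$ in the Lie algebra of $B$, the flow $bk\mapsto b\exp(tY)k$ therefore multiplies the Haar measure by $e^t$. Its generator $X_S(bk)=\Ad_{k^{-1}}Y$ is bounded and has divergence $1$. We obtain $X$ by composing $X_S$ with $\G\to S$ and with a linear section $\fq\to\g$.

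2. Being homogeneous and non-compact, $\G$ contains an isometrically embedded line $c:\R\to\G$. Let $f\in C^\infty_c(\G)$, $T>0$ and $g\in\G$, and let $s_0$ minimize $|gc(s)|$ on $[-T,T]$. Then $|s-s_0|\leq2|gc(s)|$ on this interval, and an integration by parts against $s-s_0$ gives
\[
\left|\int_{-T}^Tf(gc(s))\,ds\right|\leq2\sum_{s=\pm T}|gc(s)|\,|f(gc(s))|+2\int_{-T}^T|gc(s)|\,|df|(gc(s))\,ds .
\]
We integrate in $g$, use the right invariance of the Haar measure, divide by $2T$ and let $T\to\infty$. We find $|\int f|\leq2\int|g|\,|df|$, and Lemma \ref{duality} applies.

3. Tessera proves that a connected amenable Lie group has \emph{controlled F\o lner sets}: for each integer $m\geq1$ there is a compact subset $F$ of the ball of radius $m$, of measure $|F|>0$, with $|kF\triangle F|\leq C|F|/m$ whenever $|k|\leq1$, where $C$ does not depend on $m$. Replacing $F$ by $F^{-1}$, we may use right translates instead. Let $f(g):=\int1_F(gk)\chi(k)\,dk$. Then $\rho_jf(g)=\int1_F(gk)\chi_j(k)\,dk$, where the $\chi_j$ are fixed functions with integral zero, supported in the unit ball. Hence $\int|df|\leq C'|F|/m$ and
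\[
|F|=\int f\dv X=-\int X^j\rho_jf\leq\frac{C'|F|}{m}\sup_{|g|\leq m+1}|X| .
\]
\hfill$\square$

\section{Multipliers of minimal growth}

\subsection{What has to be proved}
Formula (\ref{product}) solves (\ref{fiber}) on any non-compact group but, by Lemma \ref{primitives}, it loses a linear factor when $\G$ is amenable. This section shows that the loss can be avoided.

\begin{prop}\label{minimal}
Let $\fl$ be an indecomposable ideal with $\g=\fl\oplus\fl^\perp$, which is neither one-dimensional nor compact simple. For any non-zero ideal $\fa\subset\fl$ and any $\xi\in\fa$ there is a smooth $\pi$ such that
\[
D\pi=\hat\xi\quad\hbox{and}\quad\pi=O(N_\fa).
\]
\end{prop}
The case $\fa\neq\fl$ is settled by linear algebra. This reduces the problem to algebras with a unique maximal ideal, which are known as \emph{local} Lie algebras \cite{bajo}. For those we give either an explicit multiplier or a Hardy inequality.

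\subsection{Multipliers which are linear in the current}
\begin{lemm}\label{trace}
Let $\fa\subset\fl$ be an ideal and $B:\fa\to\fl$ a linear map such that $\tr(B\phi)=0$ for all $\g$-module maps $\phi:\fl\to\fa$. Then for any $\xi\in\fa$ there is a smooth $\pi$ with $D\pi=B\hat\xi$ and $|\pi|\leq C|\hat\xi|$.
\end{lemm}
\emph{Proof} --- Given linear maps $T^j:\fa\to\fl$, the function $\pi=t_j\otimes T^j\hat\xi$ satisfies
\[
D\pi=(\ad_{t_j}T^j-T^j\ad_{t_j})\,\hat\xi .
\]
For any linear map $\phi:\fl\to\fa$ we have
\[
\tr\left((\ad_{t_j}T^j-T^j\ad_{t_j})\phi\right)=\tr\left(T^j(\phi\ad_{t_j}-\ad_{t_j}\phi)\right).
\]
So, for the trace pairing, the annihilator of the space of all operators $\ad_{t_j}T^j-T^j\ad_{t_j}$ is the space of module maps. Hence $B$ is one of these operators.\hfill$\square$\\

We combine this with Fitting's lemma, in a way which is familiar in modular representation theory \cite{benson}. If $\phi:\fl\to\fl$ is a module map, its primary decomposition is a decomposition of $\fl$ into ideals. Since $\fl$ is indecomposable,
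\begin{equation}\label{fitting}
\hbox{the spectrum of }\phi\hbox{ is }\{\lambda,\bar\lambda\}\hbox{ for some }\lambda\in\C.
\end{equation}
If $\phi$ takes its values in an ideal $\fa\neq\fl$, then $\lambda=0$ and $\tr\phi=0$. Lemma \ref{trace}, applied to the inclusion $B:\fa\to\fl$, thus proves Proposition \ref{minimal} for $\fa\neq\fl$.

\subsection{Reduction to two types of algebras}
It remains to treat $\fa=\fl$. We write $N:=N_\fl$ and
\[
\fn:=\{\xi\in\fl;\ D\pi=\hat\xi\hbox{ has a smooth solution }\pi=O(N)\}.
\]
This is an ideal by (\ref{translate}), and we have just seen that it contains all proper ideals of $\fl$. \emph{We assume that $\fn\neq\fl$ and look for a contradiction.} Then $\fn$ is the unique maximal ideal of $\fl$. Moreover $\G$ is amenable, by (\ref{product}) and Lemma \ref{primitives}.1.

If $\fl$ is not solvable, its radical is the intersection of the maximal ideals with a simple quotient, so it is $\fn$. If $\fl$ is solvable, any hyperplane containing $[\fl,\fl]$ is a maximal ideal. This leaves two cases, and $\fn\neq0$ in both by the hypothesis on $\fl$:
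\begin{enumerate}
\item[(I)] $\fn$ is the radical of $\fl$ and $\fl/\fn$ is compact simple;
\item[(II)] $\fl$ is solvable and $\fn=[\fl,\fl]$ is a nilpotent ideal of codimension one.
\end{enumerate}
We write $\fn^1:=\fn$ and $\fn^{m+1}:=[\fn,\fn^m]$.

Let $P:\fl\to\fl$ be any linear projection with kernel $\fn$. A module map $\phi:\fl\to\fl$ preserves $\fn$, because $\phi(\fn)$ is a proper ideal, and $\tr(P\phi)$ is the trace of the map induced on $\fl/\fn$. By (\ref{fitting}), $\tr\phi=\hbox{Re}\,\lambda\cdot\dim\fl$ and $\tr(P\phi)=\hbox{Re}\,\lambda\cdot\dim(\fl/\fn)$. Hence Lemma \ref{trace} applies to
\[
B=\hbox{Id}-\frac{\dim\fl}{\dim(\fl/\fn)}\,P .
\]
To reach a contradiction it is therefore enough to find one $\xi\in\fl\setminus\fn$ and a smooth $\pi$ such that
\begin{equation}\label{goal}
D\pi=P\hat\xi\quad\hbox{and}\quad\pi=O(N).
\end{equation}

\subsection{The case of a compact simple quotient}
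In Case (I) let $\fk$ be a Levi subalgebra and $E$ a $\fk$-invariant complement of $\fn^2$ in $\fn$. Then $E\neq0$, since $\fn$ is solvable. Let $P$ and $Q$ be the projections of $\fl=\fk\oplus E\oplus\fn^2$ on $\fk$ and $E$. The ideal $[\fl,\fl]=\fk\oplus[\fk,E]\oplus\fn^2$ is not contained in $\fn$, so it is $\fl$, and $[\fk,E]=E$. Thus the Casimir operator $\hbox{Cas}:=\sum_\alpha\ad_{k_\alpha}^2$ is invertible on $E$. Here $(k_\alpha)$ is any basis of $\fk$ which is orthonormal for minus the Killing form.

For $k\in\fk$ set $\bar k:=P\hat k$. At each point $g$ the map $k\mapsto\bar k(g)$ is an automorphism of $\fk$. So $\bar k$ is bounded and $(\bar k_\alpha(g))$ is again an orthonormal basis. For $e\in E$ we have $\rho_e\hat k=[\hat k,e]\in[\bar k,e]+\fn^2$, whence
\[
\rho_e\bar k=0\quad\hbox{and}\quad\rho_e(Q\hat k)=[\bar k,e].
\]
It follows that the $E$-valued function $x:=\hbox{Cas}^{-1}\sum_\alpha[\bar k_\alpha,Q\hat k_\alpha]$ satisfies
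\[
x=O(N)\quad\hbox{and}\quad\rho_ex=e,\quad\forall e\in E.
\]

Let $R$ be the kernel of the bracket $E\otimes\fk\to E$. It is a $\fk$-module, and $R\neq0$ because $\dim\fk>1$. The contraction
\[
\hbox{Hom}(E,R)\subset E^*\otimes E\otimes\fk\longrightarrow\fk
\]
is a non-zero map of $\fk$-modules, hence it is onto. Let $k\mapsto S_k$ be a linear right inverse. For $0\neq\xi\in\fk$ we set
\[
\pi(g):=S_{\bar\xi(g)}(x(g))\in R\subset\g\otimes\g .
\]
Then $\pi=O(N)$. Write $\pi=e_i\otimes\pi^i$ in a basis $(e_i)$ of $E$. We have $[e_i,\pi^i]=0$ by the definition of $R$, while $\rho_{e_i}\pi^i$ is the contraction of $S_{\bar\xi}$. Hence $D\pi=\bar\xi$, which is (\ref{goal}).

\subsection{The solvable case}
In Case (II) write $\fl=\R H\oplus\fn$, let $P$ be the projection on $\R H$, and set $A:=\ad_H|_\fn$. Since $\fn=[\fl,\fl]$,
\begin{equation}\label{onto}
\fn=A\fn+\fn^2,
\end{equation}
and $\hat H-H$ takes its values in $\fn$. So $P\hat H=H$, and we must solve $D\pi=H$ with $\pi=O(N)$.

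Assume first that $A$ has an eigenvalue $\lambda$ with $\hbox{Re}\,\lambda\neq0$. By Lie's theorem the action of $\G$ on $\fl\otimes\C$ is triangular in some basis, and one diagonal entry is a character $\delta:\G\to\C^*$ with $d\delta(H)=\lambda$. As $\Ad_{g^{-1}}|_\fl$ preserves a non-degenerate form, both $\delta(g)^{-1}$ and $\delta(g)$ are among its eigenvalues. Hence $\tau:=\log|\delta|/\hbox{Re}\,\lambda$ satisfies $|\tau|\leq C\log N$ and $\rho_H\tau=1$, and $\pi:=\tau\,H\otimes H$ is a solution.

From now on all eigenvalues of $A$ lie on the imaginary axis. Let $L$ be the space of linear forms on $\fl$ which vanish on $\R H\oplus\fn^3$; we identify it with $(\fn/\fn^3)^*$. To $\ell\in L$ we attach a function on $\G$ and a quadratic form on $\fn$:
\[
q_\ell:=\ell(\hat H),\qquad\kappa_\ell(e):=\ell([e,[e,H]])=\ell([Ae,e]).
\]
Since $\hat H-H\in\fn$ and $\ad_e^2\fn\subset\fn^3$, we have
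\begin{equation}\label{convex}
q_\ell=O(N)\quad\hbox{and}\quad\rho_e^2q_\ell=\kappa_\ell(e),\quad\forall e\in\fn .
\end{equation}

\begin{lemm}\label{signs}
There is an $\ell\in L$ such that $\kappa_\ell\neq0$ and such that $\kappa_\ell$ takes a positive (resp.\ negative) value whenever $q_\ell$ does.
\end{lemm}
\emph{Proof} --- By polarization, $\kappa_\ell=0$ if and only if
\begin{equation}\label{polar}
\ell([Aa,b])=\ell([a,Ab]),\qquad\forall a,b\in\fn .
\end{equation}

Suppose first that $\ell\circ A=0$ for some non-zero $\ell\in L$. As $A$ is a derivation, $\ell([Aa,b])=-\ell([a,Ab])$. Together with (\ref{polar}) this would give $\ell([A\fn,\fn])=0$ and then, by (\ref{onto}), $\ell(\fn^2)=0$ and $\ell(\fn)=0$. So $\kappa_\ell\neq0$. Since $\fn$ is a nilpotent ideal, each $\Ad_{g^{-1}}|_\fl$ has the form $e^{\ad_\nu}e^{t\ad_H}$ with $\nu\in\fn$ and $t\in\R$. Then $\hat H(g)\in H-A\nu+\frac12[\nu,[\nu,H]]+\fn^3$, so that $q_\ell(g)=\frac12\kappa_\ell(\nu)$. This $\ell$ has the required property.

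Otherwise $\ell\mapsto\ell\circ A$ has no real eigenvalue on $L$. The subspace $L_0:=\{\ell;\ \kappa_\ell=0\}$ is stable under this map, because $\kappa_{\ell\circ e^{tA}}=\kappa_\ell\circ e^{tA}$. Hence $L/L_0$ has even dimension.

We claim that $L_0\neq L$. If $L_0=L$, consider the graded Lie algebra $\bigoplus_m(\fn^m/\fn^{m+1})\otimes\C$. It is generated by its part $V$ of degree one and, by (\ref{polar}), $[Aa,b]=[a,Ab]$ for $a,b\in V$. The same identity holds for all polynomials in $A$, in particular for the projections on the generalized eigenspaces $V_\lambda$ of $A$ in $V$. Thus $[V_\lambda,V_\mu]=0$ for $\lambda\neq\mu$, and the graded algebra is the sum of the subalgebras generated by the individual $V_\lambda$. The eigenvalues of $A$ on $\fn$ are therefore of the form $m\lambda$ with $m\geq1$, and $\lambda\neq0$ by (\ref{onto}). So $A$ is invertible. But the line $\fl\cap\fn^\perp$ is central in $\fl$, since $\fn=[\fl,\fl]$ and $\h$ is non-degenerate on $\fl$. It lies in $\fn$ because $\fl$ is indecomposable, and $A$ vanishes on it. This proves the claim.

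The forms $\kappa_\ell$ thus fill a space of dimension at least two. This space contains a non-zero form whose trace in a Euclidean orthonormal basis of $\fn$ vanishes, and such a form takes both signs.\hfill$\square$\\

We fix such an $\ell$ and drop it from the notation.

\begin{lemm}\label{hardy}
The set $\{q=0\}$ has measure zero. If $e\in\fn$ satisfies $\kappa(e)>0$, then for all $m\geq0$ and $f\in C^\infty_c(\G)$,
\begin{equation}\label{hardy-ineq}
\int_{q>0}q^m|f|\leq\sqrt{\frac2{\kappa(e)}}\int_{q>0}q^{m+1/2}|\rho_ef| .
\end{equation}
\end{lemm}
\emph{Proof} --- Let $\kappa(e)\neq0$. By (\ref{convex}), $\Sigma:=\{\rho_eq=0\}$ is a hypersurface and $(y,s)\mapsto y\exp(se)$ is a diffeomorphism from $\Sigma\times\R$ to $\G$. In these coordinates $\rho_e=\partial_s$ and $q=q(y)+\frac12\kappa(e)s^2$. The Haar measure, being invariant under the flow, is the product of a measure on $\Sigma$ with $ds$. The first assertion follows.

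Let $\kappa(e)>0$ and fix $y$. Up to a point, $\{q>0\}$ is the set $|s|>s_0$, where $s_0\geq0$ is defined by $\frac12\kappa(e)s_0^2=\max(-q(y),0)$. For $s>s_0$ the function $q$ is increasing and $q\geq\frac12\kappa(e)(s-s_0)^2$. Moreover $f$ vanishes for large $s$, because $q$ is bounded on its support. Hence
\begin{align*}
\int_{s_0}^\infty q^m|f|\,ds&\leq\int_{s_0}^\infty|\partial_sf|\left(\int_{s_0}^sq^m\right)ds\\
&\leq\int_{s_0}^\infty(s-s_0)\,q^m|\partial_sf|\,ds
\leq\sqrt{\frac2{\kappa(e)}}\int_{s_0}^\infty q^{m+1/2}|\partial_sf|\,ds .
\end{align*}
The same holds for $s<-s_0$, and we integrate over $\Sigma$.\hfill$\square$

\subsection{End of the proof of Proposition \ref{minimal}}
Let $u\in C^\infty_c(\G,\g)$ and write $u_\zeta:=\h(\zeta,u)$. The invariance of $\h$ gives
\begin{equation}\label{korn}
\rho_eu_\zeta=\h(\zeta,\nabla_eu)+u_{[e,\zeta]} .
\end{equation}
Assume that $\{q>0\}$ is not empty. By Lemma \ref{signs} the open set $\{\kappa>0\}$ is not empty either, so it contains a basis of $\fn$. For each $e$ in this basis we apply (\ref{hardy-ineq}) to $f=u_e$ with $m=\frac12$. The last term of (\ref{korn}) vanishes for $\zeta=e$, so that, by linearity,
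\[
\int_{q>0}q^{1/2}|u_\zeta|\leq C|\zeta|\int_{q>0}q\,|\nabla u|,\qquad\forall\zeta\in\fn .
\]
We now apply (\ref{hardy-ineq}) to $f=u_H$ with $m=0$, for one of these vectors $e$. Since $[e,H]\in\fn$,
\[
\int_{q>0}|u_H|\leq C\int_{q>0}q^{1/2}\left(|\nabla u|+|u_{[e,H]}|\right)\leq C'\int_{q>0}(1+q)|\nabla u| .
\]
Changing $\ell$ into $-\ell$ gives the corresponding estimate on $\{q<0\}$. As $\{q=0\}$ is negligible, $q=O(N)$ and $N\geq1$, we obtain
\[
\int|\h(H,u)|\leq C\int N\,|\nabla u| .
\]
By Lemma \ref{duality} there is a smooth $\pi=O(N)$ with $D\pi=H$. So (\ref{goal}) can be solved in all cases, which contradicts $\fn\neq\fl$.\hfill$\square$

\section{The solutions of the HVDW equations}

\subsection{The classification}
We can now state the main result.

\begin{theo}\label{main}
Let $\G$ be a connected Lie group whose Lie algebra carries an invariant metric, $\cP$ a principal $\G$-bundle over $\cM$, $\cB$ a growth class and $\fs_\cB$ the ideal (\ref{ideal}). For a normalized $\g$-valued 1-form $\bfeta$ on $\cP$ the following are equivalent:
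\begin{enumerate}
\item there is a form $\bfp$, with a multiplier of class $\cB$, such that $(\bfeta,\bfp)$ solves the HVDW equations (\ref{hvdw});
\item $\bfeta$ is a connection and its current $\bfJ$ takes its values in $\fs_\cB$.
\end{enumerate}
\end{theo}
\emph{Proof} --- That 1 implies 2 follows from (\ref{reduced}), (\ref{fiber}) and Lemma \ref{necessary}.

For the converse we first show that (\ref{fiber}) has a smooth solution of class $\cB$ for any $\xi\in\fs_\cB$. Let $\g=\fl_1\oplus\cdots\oplus\fl_m$ be a decomposition as in Lemma \ref{algebra}.1. The projections commute with $\Ad$, so the components $\xi_i$ of $\xi$ belong to $\fv_\cB$. It suffices to treat each $\xi_i\neq0$.

If $\fl_i$ is neither one-dimensional nor compact simple, we apply Proposition \ref{minimal} to $\fa=\fl_i\cap\fv_\cB$, for which $N_\fa\in\cB$. Otherwise $\fl_i\subset\fb$. Since $\h$ is non-degenerate on $\fl_i$ and $\xi_i\neq0$, we then have $\xi\notin\fb^\perp$. By (\ref{ideal}) there must be a field $X$ of class $\cB$ with $\dv X=1$, and $X\otimes\hat\xi_i$ is a solution of class $\cB$.

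Choosing solutions for a basis of $\fs_\cB$, we get a linear map $\xi\mapsto\Pi_\xi$ from $\fs_\cB$ to smooth functions of class $\cB$, with $D\Pi_\xi=\hat\xi$. Let $\bfeta$ satisfy 2. For a local section $\sigma$ of $\cP$ we set
\[
\bfpi^a_\sigma(\sigma(x)\cdot g):=\Pi_{\bfJ^a(\sigma(x))}(g).
\]
This field is smooth, tensorial in the index $a$, of class $\cB$, and satisfies $D\bfpi^a_\sigma=\bfJ^a$. As $D$ only differentiates along the fibers, a partition of unity on $\cM$ glues these fields into a global $\bfpi^a$ with the same properties. Lastly, $(\beta^a,\bfeta^j)$ being a coframe, there is a unique form $\bfp$ which satisfies (\ref{components}) with $\bfp^{ab}=\bfF^{ab}$ and such that $\bfeta^j\wedge\bfeta^k\wedge\bfp=0$ for all $j,k$. Then (\ref{reduced}) holds.\hfill$\square$\\

The alternative in (\ref{ideal}) can be made explicit in the usual cases. If $1\notin\cB$, then $\fv_\cB=0$ by Lemma \ref{algebra}.3. Together with Lemma \ref{primitives}.1 this shows that $\fs_\cB=\fv_\cB$ for every $\cB$ if $\G$ is not amenable. Now let $\G$ be amenable and non-compact, and let $\cB$ be the class $O(w)$ for a weight $w=\varphi(|g|)$ with $\varphi$ non-decreasing. By Lemma \ref{primitives}, $\fs_\cB=\fv_\cB$ if $\liminf_{R\to\infty}\varphi(R)/R>0$, and $\fs_\cB=\fv_\cB\cap\fb^\perp$ otherwise.

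\subsection{When do we recover the Yang--Mills equations?}\label{consequences}
Let us say that $\cB$ is \emph{decoupling} if, on all principal $\G$-bundles over $\cM$, all solutions of (\ref{hvdw}) with a multiplier of class $\cB$ satisfy the Yang--Mills equations.

\begin{theo}\label{threshold}
A growth class $\cB$ is decoupling if and only if $\fs_\cB=0$. Explicitly:
\begin{enumerate}
\item if $\fb=\g$, it is decoupling if and only if the Haar volume form has no primitive of class $\cB$;
\item if $0\neq\fb\neq\g$, it is decoupling if and only if $1\notin\cB$;
\item if $\fb=0$, it is decoupling if and only if $N_\fm\notin\cB$ for all minimal ideals $\fm$.
\end{enumerate}
\end{theo}
\emph{Proof} --- If $\fs_\cB=0$, then $\cB$ is decoupling by Theorem \ref{main}. If $0\neq\xi\in\fs_\cB$, choose a real 1-form $\alpha$ on $\cM$ with $d*d\alpha\neq0$. The connection on $\cM\times\G$ with potential $\xi\alpha$ has a non-zero current, which is proportional to $\hat\xi$ and hence has values in $\fs_\cB$. By Theorem \ref{main} it comes from a solution with a multiplier of class $\cB$.

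1. Here $\fb^\perp=0$, so $\fs_\cB=0$ if there is no primitive of class $\cB$. If there is one, (\ref{product}) and Lemma \ref{necessary} give $\fs_\cB=\g$.

2. If $1\notin\cB$ then $\fv_\cB=0$. If $1\in\cB$ then $\fb\subset\fv_\cB$. When $\G$ is not amenable this gives $\fs_\cB\supset\fb\neq0$. When $\G$ is amenable, all minimal ideals lie in $\fb$ by Lemma \ref{algebra}.2, and the non-zero ideal $\fb^\perp$ contains one of them. So $\fs_\cB\supset\fb\cap\fb^\perp\neq0$.

3. Here $\fs_\cB=\fv_\cB$, which is non-zero if and only if it contains a minimal ideal.\hfill$\square$

\begin{coro}
\begin{enumerate}
\item If $\G$ is not compact, every connection comes from a solution of (\ref{hvdw}). So the class of all continuous functions is decoupling if and only if $\G$ is compact.
\item For every $\G$, the classes $o(1)$ and $L^s$, $1\leq s<\infty$, are decoupling.
\item If $\fb=\g$ and $\G$ is not compact, $o(1+|g|)$ is decoupling and $O(1+|g|)$ is not.
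\item If $\fb=0$, the class of functions of subexponential growth is decoupling and $O(N_\g)$ is not.
\item The class of bounded functions is decoupling if and only if $\fb=0$ or $\fb=\g$.
\end{enumerate}
\end{coro}
\emph{Proof} --- If $\G$ is compact every class is decoupling, so we assume that it is not. For the class of all continuous functions $\fs_\cB=\g$ by Lemma \ref{primitives}.2, whence 1. The classes in 2 do not contain the constant $1$, so $\fv_\cB=0$. In 3 the group is amenable and we use Lemma \ref{primitives}.2 and \ref{primitives}.3. In 4 each minimal ideal $\fm$ is isomorphic, as a module, to a non-compact simple quotient of $\g$. So some $\ad_\zeta$ has a non-zero real eigenvalue on $\fm$, and $N_\fm(\exp t\zeta)$ grows exponentially in one direction, whereas $|\exp t\zeta|\leq|t||\zeta|$. On the other hand $N_\fm\leq N_\g$. Finally 5 follows from 3, 4 and Theorem \ref{threshold}.2.\hfill$\square$\\

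If $\g$ is reductive, $\fb$ is the sum of the center and of the compact simple ideals. Thus $\R\times SU(2)$ belongs to the first case of Theorem \ref{threshold}, $SU(2)\times SL(2,\C)$ to the second one and $SL(2,\C)$ to the third one. In particular bounded multipliers give the Yang--Mills equations for $SU(2)$ and for $SL(2,\C)$, but not for their product, where they produce any current of an $SU(2)$ connection. Among non-reductive groups, the oscillator group and $SO(3)\ltimes\R^3$ belong to the second case, and $SO_0(2,1)\ltimes\R^3$ to the third one.

\section{Dynamical principal bundles}\label{dynamical}

\subsection{Complete and compact fibers}
In \cite{helein22,helein25} the bundle $\cP$ is replaced by a manifold $\cY$ of dimension $n+r$ and a submersion $\cY\to\cM$ with connected fibers. The action is still (\ref{action}), but the only condition on $\bfeta$ is that $(\beta^a,\bfeta^j)$ be a coframe. We let $\G$ be the simply connected group with Lie algebra $\g$, and we \emph{define} $\rho_\xi$ as the vertical vector field such that $\bfeta(\rho_\xi)=\xi$.

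Let $(\bfeta,\bfp)$ be a critical point. Stationarity with respect to $\bfp$ means that
\begin{equation}\label{horizontal}
d\bfeta+\tfrac12[\bfeta\wedge\bfeta]=\tfrac12\bfp_{ab}\,\beta^a\wedge\beta^b .
\end{equation}
This implies $[\rho_\xi,\rho_\zeta]=\rho_{[\xi,\zeta]}$. Hence $\cY$ is locally identified with an open subset of $\cM\times\G$, on which $\bfeta$ is normalized. There $(\bfeta,\bfp)$ is in particular critical among normalized fields, so it solves (\ref{hvdw}). Therefore $\nabla_\xi\bfJ^a=0$ and $D\bfpi^a=\bfJ^a$ on $\cY$. We call a fiber \emph{complete} if the $\rho_\xi$ are complete on it. They then integrate to a transitive right action of $\G$ on this fiber.

\begin{theo}
Let $\g$ be any Lie algebra with an invariant metric, $(\bfeta,\bfp)$ a critical point on $\cY$, and $z\in\cY$.
\begin{enumerate}
\item If the fiber through $z$ is complete and $g\mapsto\bfpi^a(z\cdot g)$ is of class $\cB$, then $\bfJ^a(z)\in\fs_\cB$.
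\item If this fiber is compact, then $\bfJ^a(z)\in\fb\cap\fb^\perp$. If moreover $\g$ is reductive, the Yang--Mills equations hold at $z$.
\end{enumerate}
\end{theo}
\emph{Proof} --- The function $\pi(g):=\bfpi^a(z\cdot g)$ solves (\ref{fiber}), so 1 is Lemma \ref{necessary}. A compact fiber is complete and has the form $\Gamma\backslash\G$, where $\Gamma$ is the stabilizer of $z$. Then $\pi$ is bounded, so $\xi=\bfJ^a(z)$ lies in $\fb$. Moreover $\xi$ is fixed by $\Ad(\Gamma)$. The closure of $\Ad(\Gamma)|_\fb$ in $GL(\fb)$ is a compact group which preserves $\h$. Averaging any $b\in\fb$ over this group, we get a $\Gamma$-invariant $b_0\in\fb$ with $\h(\xi,b_0)=\h(\xi,b)$. The vector field with components $\h(\pi^j,\hat b_0)$ descends to the compact fiber and, by (\ref{pairing}), its divergence is the constant $\h(\xi,b)$. This constant is therefore zero. If $\g$ is reductive, $\fb^\perp$ is the sum of the non-compact simple ideals, and $\fb\cap\fb^\perp=0$.\hfill$\square$\\

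We do not claim a converse to the first statement: the variations of $\bfeta$ which break the normalization give further equations, which we have not analysed in general.

\subsection{Compact fibers with a non-zero source}
The hypothesis that $\g$ is reductive cannot be omitted in the last assertion.

\begin{prop}
Assume that $[\g,\g]$ contains a non-zero central element $Z$ of $\g$ and that $\G$ has a discrete cocompact subgroup $\Gamma$. Then the action (\ref{action}) on $\cY=\cM\times(\Gamma\backslash\G)$ has critical points which do not satisfy the Yang--Mills equations.
\end{prop}
\emph{Proof} --- Write $Z=[t_j,T^j]$ with $T^j\in\g$. Since the center is orthogonal to $[\g,\g]$, we have $\h(Z,Z)=0$. Let $\alpha$ be a real 1-form on $\cM$ with $d*d\alpha\neq0$, and $\bfeta:=t_j\gamma^j+Z\alpha$. Its curvature is $Z\,d\alpha=\frac12Zf_{ab}\beta^a\wedge\beta^b$ and its current is not zero. As $Z$ is central, the covariant differential $d^{\bfeta}=d+\gamma^j\wedge\ad_{t_j}$ has square zero.

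Let $\gamma:=\gamma^1\wedge\cdots\wedge\gamma^r$ and let $\gamma_j$ be the interior product of $\gamma$ with $\rho_j$, which is closed by unimodularity. Then $\psi:=T^j\gamma_j$ satisfies $d^{\bfeta}\psi=Z\gamma$. Let $\omega$ be the $(n-2)$-form on $\cM$ such that $\beta^a\wedge\beta^b\wedge\omega=-f^{ab}\beta$, and set
\[
\bfp:=(-1)^nd^{\bfeta}(\omega\wedge\psi)=(-1)^nd\omega\wedge\psi+Z\,\omega\wedge\gamma .
\]
Then $\bfp^{ab}=Zf^{ab}$, so (\ref{horizontal}) holds and the action is stationary with respect to $\bfp$. If we vary $\bfeta$ with $\bfp$ fixed, the $\bfp^{ab}$ remain multiples of the null vector $Z$, so the first term of (\ref{action}) remains zero. The first variation of the second term is $\pm\int\h(d^{\bfeta}\bfp\wedge\delta\bfeta)$, which vanishes because $d^{\bfeta}\bfp=0$.\hfill$\square$\\

An example is $\g=\R^3\oplus\R^3$, with the bracket $[(u,u'),(v,v')]=(0,u\times v)$ and the metric $u\cdot v'+u'\cdot v$. This algebra is nilpotent and has rational structure constants, so a subgroup $\Gamma$ exists by Malcev's theorem.

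\end{document}
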